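\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}

\begin{document}

\title{Tunnels of knots with no $(1,1)$-position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the tunnels of all tunnel number 1 knots in $S^3$ that have no
genus-1 1-bridge position. Such a knot has at most two tunnels up to
isotopy. It has two exactly when it comes from an explicit construction
based on a nonintegral lens space surgery on a torus knot, and then both
tunnels have depth 2. Infinitely many such knots have two tunnels. For these
knots, the list of possibilities compiled by Cho and McCullough is therefore
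complete.
\end{abstract}

\maketitle

\section*{Introduction}

A tunnel of a knot in $S^3$ amounts to a genus-2 Heegaard splitting of its
exterior. S. Cho and D. McCullough \cite{CMtree} attached to each tunnel a
sequence of slopes and a sequence of binary invariants, which determine the
knot together with the tunnel. To obtain a classification of the knots
themselves, one must know which tunnels share a knot. The answer is known for
torus knots \cite{BRZ,Moriah}, satellite knots \cite{MS}, 2-bridge knots
\cite{Kobayashi}, and certain twisted torus knots \cite{MoSe}. Also, a tunnel
of large Hempel distance is the only tunnel of its knot \cite{ST}.

Cho and McCullough took up the question in \cite{CMsplitting,CMiterated}.
Generalizing an example of Goda, Hayashi, and Ishihara \cite{GH}, they built
many knots having both a genus-1 1-bridge position, or $(1,1)$-position, and a
tunnel that comes from no such position. They ended with a list of seven
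possibilities for the set of tunnels of a knot, and left its completeness
open. Two of the seven concern knots with no $(1,1)$-position: the knot has
exactly one tunnel, or it has exactly two. The latter case was suggested by
computer searches of J. Berge.

In this paper we prove that nothing else can happen for a knot with no
$(1,1)$-position, and we determine which knots have a second tunnel. In
particular, for these knots a tunnel of depth at least 3 is unique, and its
slope and binary invariants are complete invariants of the knot. We do not
treat the other five cases, which concern $(1,1)$-knots.

The knots with two tunnels can be described as follows. Let $b$ be a cable of a
nontrivial torus knot $u$, whose slope on $u$ is a nonintegral lens space
surgery slope. Thickening $b$ and one of its tunnels gives an unknotted
genus-2 handlebody, and adding a neighborhood of $u$ to this handlebody gives
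another. They have a family of common cores, and each such core receives one
tunnel from each handlebody. We call these the inner and outer tunnels.
Section~\ref{sec:construction} gives the details and states the results, and
Section~\ref{sec:plane} shows that no tunnel is both inner and outer. The rest
of the proof shows that, of any two distinct tunnels, one is inner and the
other is outer.

In Sections~\ref{sec:align} and~\ref{sec:moves} we make two Heegaard surfaces
agree outside at most two solid tori. This strategy is due to H. Rubinstein
and M. Scharlemann \cite{RS2}, who carried it out for closed manifolds, with a
correction by Berge and Scharlemann \cite{BS}. Our ``torus move'' is the
cabling of \cite{RS2}, and our ``double moves'' include the Dehn-derived pairs
of \cite{BS}. Those papers do not decide when the resulting splittings are
distinct, or how many there can be. Since we need the case of a knot exterior,
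we give a full proof.

Sections~\ref{sec:single}--\ref{sec:double} determine which moves can occur in
$S^3$. Section~\ref{sec:single} rests on J. Greene's classification of doubly
primitive knots \cite{Greene}. Section~\ref{sec:waves} uses Berge's
observation that a wave locates the meridian \cite{Bwaves}, which S. Kang
\cite{Kang} has applied to related problems. Section~\ref{sec:lattice} reduces
the remaining cases to plane lattice geometry, and Section~\ref{sec:double}
completes the classification. In Section~\ref{sec:examples} we check that most
knots given by the construction have no $(1,1)$-position.

\section{Inner and outer tunnels}
\label{sec:construction}

Let $X$ be the exterior of a knot $K$. By a \textit{tunnel} we mean an isotopy
class of genus-2 Heegaard surfaces $P\subset X$. The surface splits $S^3$ into
handlebodies $H$ and $W$, with $K$ a core of $H$. The compression body
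$C=H\cap X$ has a unique nonseparating meridian disk $\tau$, the tunnel disk.
Tunnels are \textit{equivalent} if they differ by a homeomorphism of $S^3$. A
\textit{collar} is a product neighborhood of $\partial X$. Handlebodies count
as compression bodies.

A curve $c$ on a compression body $N$ is \textit{primitive} if it meets some
meridian disk once. For a genus-2 handlebody, this holds exactly when the
result $N[c]$ of attaching a 2-handle along $c$ is a solid torus. We use two
standard consequences of outermost disk arguments. Cutting a compression body
along incompressible annuli with boundary in its positive boundary gives
compression bodies. If a compression body is formed from $N$ by attaching a
collar along an annulus, or a solid torus along an annulus that winds around
it at least twice, then the core of the annulus is primitive in $N$.

We need the following from \cite{CMtree}. The nonseparating disks of $H$ are
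the vertices of a 2-complex $\D(H)$, whose vertex links are trees. The edges
and triangles of $\D(H)$, joined by incidence, form a tree. Write $K_\sigma$
for the core of $H$ cut along $\sigma$. The disks $\sigma$ with $K_\sigma$
trivial are called \textit{primitive}, and the edges and triangles that they
span form a subtree. The \textit{depth} of $\tau$ is its distance from the
primitive disks. The tunnels of depth 1 are those that come from
$(1,1)$-positions. Thus:
\begin{equation}\label{eq:oneone}
\text{if $\tau$ misses a disk $\sigma$ with $K_\sigma$ trivial, then $K$ is a
$(1,1)$-knot.}
\end{equation}
This applies, for example, when a disk in $H$ separates $K$ from an unknotted
core. Nonhyperbolic tunnel number 1 knots are $(1,1)$-knots \cite{MS}.

Let $u$ be a knot with tubular neighborhood $V$, and let $b$ be a slope on
$\partial V$. A \textit{bridge decomposition} is a splitting of the exterior of
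$u$ into genus-2 handlebodies $N_1$ and $N_2$, along a twice-punctured torus $T$
of boundary slope $b$, such that the core $b$ of each annulus $N_i\cap V$ is
primitive in $N_i$. This is the same as a $(1,1)$-position of the dual knot
$u^*$ in the lens space $L$ obtained by surgery along $b$. Each $N_i\cup V$ is
a handlebody.

We regard $T$ as a torus with two marked points, and an \textit{arc} of $T$
will always join them. There is a unique nonseparating meridian $m_i\subset T$
of $N_i$. An arc that misses $m_i$ is a \textit{shadow} for $N_i$. Each shadow
extends to a meridian disk of $N_i$ that meets $b$ once, its \textit{bridge
disk}. Let $f_i$ denote the core of the solid torus of $L$ containing $N_i$.

Suppose that $b$ has distance $n\geq2$ from the meridian of $u$. By the Cyclic
Surgery Theorem \cite{CGLS}, $u$ is trivial or a torus knot. If it is the
nontrivial torus knot $T_{p,q}$, then $b=(npq\pm1)/n$. Every such slope occurs,
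since $u^*$ is then a torus knot in $L$. By \cite[Theorem 3]{Morimoto}, any
$(1,1)$-position of a non-core torus knot in a lens space has shadows $o_1$
and $o_2$, one for each side, whose union is a simple closed curve $\ell$.
Here $\ell$ is the Seifert fiber of the exterior of $u$, and it meets $m_1$
and $m_2$ in $p\geq 2$ and $q\geq2$ points. The core of $N_i$ cut along the
bridge disk of $o_i$ is an exceptional fiber $f_i$, which is unknotted
in~$S^3$.

Take coordinates on $T$ with $\ell=(1,0)$, and give $(x,y)$ the slope $x/y$.
The slope of $m_i$ lies in the interior of an interval $I_i$ between
consecutive integers, and its Farey neighbors lie in $I_i$. Regluing $L$ by
$n$ Dehn twists along $\ell$ gives $S^3$, and so makes $m_1$ and $m_2$ Farey
neighbors. Therefore
\begin{equation}\label{eq:intervals}
I_1=I_2\pm n,\qquad |m_1\cdot m_2|=|npq\pm1|\geq 11.
\end{equation}

Now choose any shadow $\omega$ for $N_1$, and let $K(u,b,\omega)$ be the core
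of $N_1$ cut along its bridge disk. This knot is a core of both $N_1$ and
$N_1\cup V$. We call the tunnel with $H=N_1$ its \textit{inner} tunnel, and the
tunnel with $H=N_1\cup V$ its \textit{outer} tunnel. These terms always
presuppose that $u$ is nontrivial and $n\geq2$.

\begin{theorem}\label{thm:main}
Let $K$ be a tunnel number $1$ knot with no $(1,1)$-position. Then $K$ has at
most two tunnels up to isotopy. It has two if and only if it is some
$K(u,b,\omega)$. In that case they are its inner and outer tunnels, they are
inequivalent, and both have depth $2$.
\end{theorem}

\begin{theorem}\label{thm:examples}
For every nontrivial torus knot $u$ and every nonintegral lens space slope $b$
on $u$, infinitely many of the knots $K(u,b,\omega)$ have no $(1,1)$-position.
\end{theorem}

Combining Theorem~\ref{thm:main} with the classification of tunnels in
\cite{CMtree} gives a classification of knots.

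\begin{corollary}
If a knot with no $(1,1)$-position has a tunnel of depth at least $3$, then it
has no other tunnel. Two such knots are isotopic exactly when their tunnels
have the same slope and binary invariants.
\end{corollary}

\section{Arcs and curves on a marked torus}
\label{sec:plane}

Identify $T$ with $\R^2/\Z^2$, marked at $0$ and at one other point. Let $\Pi$
be the metric completion of the universal cover of $\R^2/\Z^2-\{0\}$, the space
of positions of the second point. It is a CAT(0) space, flat except at the
added \textit{vertices}, where the angle is infinite. It develops onto the
plane, with the vertices going to lattice points. A \textit{segment} is a
geodesic that joins two vertices and has none in its interior. Each segment
separates $\Pi$. The segments in a given direction form disjoint convex trees,
called \textit{leaves}, which cut $\Pi$ into flat \textit{strips}. A geodesic
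never returns to a strip that it has left. A vertex is \textit{adjacent} to a
leaf if it lies on the far side of a strip bordering the leaf.

Dragging the second point along a path is an isotopy, so each point of $\Pi$
other than a vertex identifies $T$ with a flat marked torus. By the Birman
exact sequence (compare \cite{KLS}), an arc is short and straight near exactly
one vertex, and a nonseparating curve is straight exactly on the open union of
one leaf and its bordering strips. We identify arcs with vertices, and curves
with leaves. Straightening the configurations involved shows the following.
\begin{itemize}
\item Two arcs are disjoint when they are joined by a segment.
\item Two curves are disjoint when they border a common strip.
\item An arc misses a curve when it lies on it, and meets it once when it is
adjacent to it.
\end{itemize}
Each of these conditions is both necessary and sufficient.

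Suppose that three leaves in different directions meet pairwise. Then they
have a common point, or they bound a flat triangle with no interior vertex.
For if they bound a disk, it encloses no vertex, and its angles at vertices
along its sides are positive multiples of $\pi$. By Gauss--Bonnet all of these
angles equal~$\pi$.

A genus-2 compression body with three disjoint curves on its positive boundary
is a \textit{book} if it consists of a product $(\text{pair of pants})\times I$
with a solid torus or collar attached along each vertical annulus, the three
curves being parallel to these annuli. The \textit{order} of a curve is its
winding number on its solid torus. If two disjoint nonparallel curves each
meet some meridian disk once, the same disk for both, then they have order 1
in a book. The third curve is the one that misses both of them and the disk.

\begin{lemma}[Berge; see {\cite[Section 6]{BS}}]\label{lem:pairs}
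Let $b$ and $v$ be disjoint nonparallel primitive curves on a genus-$2$
handlebody $N$. Either some meridian disk meets each of them once, or
$N=F\times I$, where $F$ is a once-punctured torus, $b\subset F\times\{0\}$ and
$v\subset F\times\{1\}$.
\end{lemma}

Let $T$ be $\partial N$ cut along $b$, and let $m\subset T$ be the meridian.
The lemma provides an arc $\eta$ with
\[|\eta\cap m|+|\eta\cap v|\leq1,\]
which we call a \textit{witness} for $m$ and $v$. In the product case, $\eta$
is the arc in $F\times\{0\}$. Conversely, any arc $\delta$ that meets $m$ once
makes $N$ a product over $T-N(\delta)$. The existence of a witness shows that
$m$ and $v$ can be straightened together, so $v$ crosses $m$ coherently.

\begin{lemma}\label{lem:level}
In this situation, let $o$ and $w$ be disjoint arcs, with $o$ missing $m$ and
$w$ missing $v$. Then $|o\cap v|\leq1$ or $|w\cap m|\leq1$.
\end{lemma}

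\begin{proof}
The diagram $(m,v)$ defines a knot with exterior $N[v]$, a solid torus. This
knot is isotopic to the curve $o\cup w$ of the Heegaard torus, so one of the
winding numbers of that curve is at most 1.
\end{proof}

We can now tell inner tunnels from outer ones. Let $\sigma\subset N_1$ be the
disk bounded by $m_1$. For the outer tunnel $K_\sigma=u$, while for the inner
tunnel $K_\sigma$ is the cable knot $b$, which is not a torus knot. In both
cases $\sigma$ misses the tunnel disk $\tau$. It also misses the tunnel disk
$\mu$ obtained by taking $\omega=o_1$, and $\mu$ is primitive because
$K_\mu=f_1$. So $\tau$ has depth at most 2.

Apply the description of $\Pi$ to the boundary of $H$ cut along $\sigma$,
marked by the two scars. The link of $\sigma$ is the tree whose vertices are
the meridional leaves and whose edges are the strips between them. The curves
$\partial N(o_1)$ and $\partial N(\omega)$ surround arcs joining the scars.
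These arcs lie on the leaves $\mu$ and $\tau$ respectively, and both lie on the
leaf $b$, where they are joined by a geodesic of $k$ segments, say. The number
$k$ is the same for the two tunnels. Since $b$ winds $1$ or $n$ times around
the solid torus, the distance $d$ from $\mu$ to $\tau$ in the link is
\[d=k\ \text{ for the inner tunnel},\qquad d=kn\ \text{ for the outer tunnel}.\]

\begin{proposition}\label{prop:types}
If $d\geq3$, then $\tau$ has depth $2$. If $K$ has no $(1,1)$-position, then no
tunnel of $K$ is equivalent to both an inner and an outer tunnel.
\end{proposition}

\begin{proof}
Let $\mu=\nu_0,\dots,\nu_d=\tau$ be the path in the link. Because the edges and
triangles of $\D(H)$ form a tree, every edge path from $\tau$ to $\mu$ that
avoids $\sigma$ contains all the $\nu_i$. Moreover, $\nu_0$, $\nu_1$ and
$\nu_2$ are not all primitive, since the path in that tree from
$\{\nu_0,\nu_1\}$ to $\{\nu_1,\nu_2\}$ passes through $\{\sigma,\nu_1\}$.

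If $\tau$ has depth at most 1, it is joined to $\mu$ through primitive disks,
so $d\leq2$. Suppose now that $K$ has no $(1,1)$-position. The inner tunnel has
depth 2, so $k\geq2$, and the outer tunnel has $d\geq4$. Suppose that the outer
tunnel disk $\tau$ had a neighbor $\sigma'\neq\sigma$ of depth 1. There would be
a path from $\tau$ through $\sigma'$ and then through primitive disks to $\mu$.
This forces $\nu_{d-1}=\sigma'$ and makes $\nu_0$, $\nu_1$, $\nu_2$ primitive, a
contradiction. So the only neighbor of depth 1 of an outer tunnel disk has a
torus knot as its knot. An inner tunnel disk has a neighbor of depth 1 whose
knot is not a torus knot.
\end{proof}

\section{Aligning two splittings}
\label{sec:align}

From now on $K$ is hyperbolic. Its genus-2 splittings are then strongly
irreducible. Let $X=A\cup_PB=Y\cup_QZ$ be two of them. Call a curve of $P$
\textit{null} if it bounds a disk in $A$ or $B$. By the no-nesting lemma
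\cite[Lemma 2.2]{Scharlemann}, a curve of $P$ that bounds an embedded disk
transverse to $P$ is null. So a curve of $P\cap Q$ is null for $P$ exactly when
it is null for $Q$. Note that an annulus, pair of pants or once-punctured torus
in $P$ with non-null boundary contains no essential null curve.

\begin{lemma}\label{lem:seifert}
Let $G\subset X$ be a connected Seifert-fibered submanifold whose fiber is
isotopic to a non-null curve $c$ of $P$. Then some component of
$\partial G-\partial X$ bounds a solid torus or collar containing $G$.
\end{lemma}

\begin{proof}
First, $c$ does not lie in a ball. Otherwise, an innermost essential curve of
intersection of $P$ with the boundary of the ball gives a meridian disk missing
$c$. Then $c$ is a nontrivial peripheral element, or a nonzero power of one of
the generators carried by that side of $P$. Either is nontrivial, as $\pi_1(X)$
is nonabelian and torsion-free.

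Hence each torus of $\partial G-\partial X$ bounds a solid torus or collar, on
which the fiber is not a meridian. If none of these contained $G$, then $X$
would be Seifert-fibered.
\end{proof}

For a fibered piece of $X$ over a disk, call the cone points of the base, and
the puncture corresponding to $\partial X$, its \textit{special points}. Under
the hypothesis of the lemma there is at most one.

\begin{proposition}\label{prop:align}
After isotopy, there are disjoint solid tori or collars $V_j$ such that $P$ and
$Q$ meet the $V_j$ in annuli with non-null cores, and coincide outside them in
a surface $S$ all of whose components have negative Euler characteristic.
\end{proposition}

\begin{proof}
Call a transverse position \textit{clean} if each curve of $P\cap Q$ is either
non-null or trivial in both surfaces. The trivial curves can be removed by
disk swaps, moving either one of the surfaces. After that,
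$\chi(P\cap Y)+\chi(Q\cap A)=\chi(\partial(A\cap Y))$ is even, apart from a
torus contributing $0$. So there are two possibilities. If $P\cap Y$, $P\cap Z$,
$Q\cap A$ and $Q\cap B$ all have $\chi=-1$, we call the position
\textit{balanced}. Otherwise one half of each surface consists of annuli,
perhaps none. If these halves are $Q\cap B$ and $P\cap Z$, we say that the
position has \textit{type $(B,Z)$}, and similarly for the other three types.

\smallskip
\textit{Step 1. In type $(B,Z)$, no meridian of $A$ bounds a disk missing $Q$.}
Suppose that one does. Remove the trivial curves by moving $P$. An innermost
curve argument and strong irreducibility give a meridian disk $D\subset A$
missing $Q$. Since $Q\cap B$ consists of incompressible annuli, a meridian disk
$D'\subset B$ also misses $Q$. Both boundaries lie in $P\cap Y$. So $Z$ lies in
the union, along the annuli $P\cap Z$, of the solid tori and collars obtained
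by cutting along $D$ and $D'$. By Lemma~\ref{lem:seifert}, $Z$ lies in a solid
torus or collar. This is impossible, since $Z$ carries $\pi_1(X)$.

\smallskip
\textit{Step 2. Suppose that passing through one tangency from type $(B,Z)$
creates a null curve $\gamma$ that is essential in $P$ or $Q$. Then $\gamma$ is
a meridian of $B$ or of $Z$.}
Before the tangency, $\gamma$ appears as curves $\gamma_P\subset P-Q$ and
$\gamma_Q\subset Q-P$, which cobound an annulus whose interior misses $P\cup Q$.
If the claim fails, we may assume by symmetry that $\gamma_P$ is a meridian of
$A$, and that $\gamma_Q$ is trivial or a meridian of $Y$. In the second case,
$\gamma_P$ and the annulus lie in $Y$. In both cases $\gamma_P$ bounds a disk
missing $Q$, contrary to Step~1.

\smallskip
Say that $P$ and $Q$ \textit{touch} if they are transverse except at two
saddles, their coorientations can be chosen to agree at both saddles, and
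pushing $Q$ off both saddles in either direction gives a clean position whose
curves near the singular graph $\Theta$ are non-null.

\smallskip
\textit{Step 3. If there is no balanced position, then $P$ and $Q$ can be made
to touch.}
Sweep out $X$ by copies of $P$ and $Q$ in general position, parametrized by a
square, as in \cite{RS1}. The tangencies divide the square into regions, and
the vertices of this graphic are cusps and crossings. If the sweep-outs come
close enough to the spines, then at each point of one side of the square some
meridian disk of $A$ misses $Q$. The other three sides correspond in the same
way to $Y$, $B$ and $Z$.

Label a region $Y$ or $Z$ if some curve of $P\cap Q$ is a meridian of $Y$ or
$Z$. Failing that, label it $A$ or $B$ if some curve is a meridian of $A$ or
$B$. Failing that, the region is clean, and we label it by the first letter of
its type. Curves from adjacent regions can be made disjoint, and adjacent clean
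regions have the same type. With Step~2, this shows that $A$ is never adjacent
to $B$, nor $Y$ to $Z$. By Step~1 and strong irreducibility, each side of the
square avoids the label opposite to its own. Hence the labels wind once around
the cycle $A,Y,B,Z$ along the boundary. So some crossing has four regions
labelled $A,Y,B,Z$ in this order.

At that crossing the meridians of $Y$ and $Z$ intersect. So the two tangencies
are saddles on one singular graph $\Theta$, and both meridians lie in a
neighborhood $U$ of $\Theta$ in $Q$. The curves near $\Theta$ in the $A$- and
$B$-regions together form $\partial U$. If one of them were trivial in $Q$, the
two meridians would lie in a once-punctured torus, and the splitting would be
reducible. So they are essential, and by the labelling they are non-null. The
curves away from $\Theta$ occur in all four regions, so none is a meridian.
Thus the $A$- and $B$-regions are clean.

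Apply Step~2 to the meridian of $Y$. If both types had second letter $Z$, it
would be a meridian of both $A$ and $B$. Similarly they do not both have second
letter $Y$. So in passing between these two regions, Euler characteristic $-2$
of each surface crosses the other. Both saddles must contribute in the same
direction on each surface, so $P$ and $Q$ touch.

\smallskip
\textit{Step 4. If there is a balanced position, then $P$ and $Q$ can be made to
touch.}
Choose one with the fewest curves. Each of the four halves is incompressible.
It consists of annuli and one \textit{main piece} with $\chi=-1$, and by
minimality none of the annuli is parallel into the other surface.

Every meridian disk of $A$ meets $Q$, since the main piece of $Q\cap A$ has
nonabelian fundamental group. An outermost disk is a boundary compression of
$Q\cap A$. It is not incident to an annulus of $Q\cap A$, for that would produce
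a meridian disk missing $Q$. Its arc in $P$ is essential and does not span an
annulus, for otherwise the main piece would compress. So one of $A\cap Y$ and
$A\cap Z$ contains a bigon joining essential arcs of two main pieces. The same
holds for $B$, $Y$ and $Z$. Hence there are such bigons in two opposite
quadrants, say $A\cap Y$ and $B\cap Z$. Collapsing each to a saddle makes $P$
and $Q$ touch, because the new curves are essential curves of main pieces.

\smallskip
\textit{Step 5.}
Let $P$ and $Q$ touch. Remove the trivial circles, and flatten $Q$ onto $P$
along a neighborhood of $\Theta$. This neighborhood has $\chi=-2$, so the rest
of each surface consists of annuli, which meet in non-null circles. Let $G$ be
a component of a regular neighborhood of the union of these annuli. It is a
circle bundle, and Lemma~\ref{lem:seifert} enlarges it to a solid torus or
collar $V$.

Since $P\not\subset V$, some component of the common surface lies outside $V$.
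A component inside $V$ would then have $\chi=-1$ and give an incompressible
surface in $V$ with nonabelian fundamental group. So there is none, and the
pieces $V$ are the required $V_j$.
\end{proof}

\section{Moves}
\label{sec:moves}

Suppose that $X$ is the union of genus-2 compression bodies $N_1$ and $N_2$ and
one or two disjoint pieces $V_j$, with the following properties. Each $V_j$ is a
solid torus or collar, and meets each $N_i$ in an annulus. The core $c_j$ of
these annuli is primitive in both $N_i$, and winds at least twice if $V_j$ is a
solid torus. The positive boundaries of the $N_i$ agree outside the annuli, and
the $c_j$ are not parallel on them. Suppose that $P$ is obtained by assigning
each $V_j$ to $N_1$ or $N_2$, and $Q$ by the opposite assignment.

With one piece we call this a \textit{single move}. It is a \textit{torus move}
if the piece is a solid torus, and a \textit{knot move} if it is a collar. With
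two pieces we call it a \textit{double move}. A knot move gives a bridge
decomposition for $K$. A torus move gives, once $K$ is filled in, a bridge
decomposition for the core $u$ of the solid torus.

We say that $P$ and $Q$ are related by a \textit{two-step move} if they are
obtained from a third Heegaard surface by single moves along disjoint
nonparallel curves $c$ and $c'$, using the same piece $V$, and the following
holds. In the decomposition for the first move, $c'$ is primitive in $N_1$. In
$N_2$, which is a handlebody, it misses $m_2$ and is parallel to it in the
unmarked torus.

\begin{proposition}\label{prop:moves}
If $K$ is hyperbolic and not $2$-bridge, any two distinct tunnels are related
by a single, two-step, or double move. In a double move with two solid tori,
the solid tori are assigned to opposite sides.
\end{proposition}

\begin{proof}
Choose the position of Proposition~\ref{prop:align} with $|\partial S|=2r$
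least. Then $1\leq r\leq3$. The surface $S$ cuts the complement of the $V_j$
into two sides $N_1$ and $N_2$. They are obtained by cutting compression bodies
along annuli, so by Euler characteristic each is a connected genus-2
compression body. Each meets the $V_j$ in $r$ annuli with nonparallel cores.
Fiber each $V_j$ over a disk so that all annuli are vertical.

Call an annulus of $N_i\cap V_j$ \textit{active for $P$} if it is not parallel
in $V_j$ to an annulus of $P$. This means that the adjacent region of $V_j-P$
contains the special point or meets $N_i$ in more than one annulus. By
minimality, each annulus is active for $P$ or for $Q$.

The annuli of $N_i$ that are active for $P$ are essential in a side of $P$. An
outermost boundary compression therefore gives a meridian disk $D$ of $N_i$
missing them all. Their cores are non-null, so they are nonseparating, and
there are at most two. If there are two, we claim that $D$ separates them.
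Otherwise they cobound a nonseparating annulus in $N_i$. If they belong to one
region of $V_j-P$, this closes up to a nonseparating closed surface in $S^3$.
If not, it joins two regions with special points, contrary to
Lemma~\ref{lem:seifert}.

Suppose that $r=3$. In each $N_i$, two of the cores $c_1,c_2,c_3$ are active for
the same surface, say $c_1$ and $c_2$. A disk $D$ separates them, and $c_3$
misses some meridian disk. If $N_i$ contains $\partial X$, fill it along a slope
other than those of $c_1$ and $c_2$. Then there is a basis $x,y$ with $c_1=x^s$
and $c_2=y^t$, where $st\neq0$. The curve $c_3$ is a power of a primitive
element, and is a product of $|c_3\cap\partial D|$ alternating syllables
$x^{\pm s}$ and $y^{\pm t}$. Its homology class is $\pm c_1\pm c_2$. In a
cyclically reduced primitive word no letter occurs with both signs \cite{CMZ},
so $c_3$ meets $D$ twice. Thus $N_1$ and $N_2$ are books with the same two pairs
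of pants. Their product parts form a pair-of-pants bundle, and the rest of $X$
is fibered by circles, so $X$ is a graph manifold. This is a contradiction.

If $r=1$ we have a single move, and if $r=2$ with two pieces we have a double
move. Suppose that in the latter case two solid tori are assigned to the same
side. Then for $P$ or $Q$ they are both attached to the $N_i$ that contains
$\partial X$, and are separated by a disk. One of them is attached to the
collar cut off by this disk, contrary to Lemma~\ref{lem:seifert}.

Finally, let $r=2$ with one piece $V$. Each surface divides $V$ into three
regions, and the middle one meets one $N_i$ in two annuli. A disk cuts this
$N_i$ into two solid tori or collars, one containing each annulus.

Suppose that $P$ and $Q$ use different $N_i$. Then $V$ and the four resulting
pieces form a fibered manifold over a disk that contains $\partial X$, so they
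form a collar. Its complement is a thickened four-punctured sphere with a
2-handle on each side, that is, a 2-bridge knot exterior. By \cite{GL}, $K$ is
2-bridge.

So both use $N_2$, say. Since each annulus of $N_1$ is active for one of the
surfaces, the special point lies in one outer region for $P$ and in the other
for $Q$. The union of $V$ with the two pieces of $N_2$ is a solid torus or
collar, so $N_2\cup V$ is a compression body. If $V$ is a solid torus, it is a
handlebody, since there is only one special point. Its positive boundary is
the third surface of a two-step move, and the disk in $N_2$ gives $m_2$.
\end{proof}

\section{Single and two-step moves}
\label{sec:single}

\begin{proposition}\label{prop:single}
Suppose that $K$ has no $(1,1)$-position. If distinct tunnels are related by a
single move, then one is inner and the other is outer.
\end{proposition}

\begin{proof}
Consider a torus move along $b$, with $K\subset N_1$. The curve $b$ meets the
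tunnel disk of $N_1$ once, so that disk is a bridge disk. In $N_1\cup V$, a disk
separates the cores $K$ and $u$, so $u$ is nontrivial by \eqref{eq:oneone}. This
is exactly the construction of Section~\ref{sec:construction}.

Now consider a knot move. Its slope is not the meridian, so by \cite{CGLS} it is
an integer, of absolute value $r$ say. By a theorem of Berge
\cite[Theorem~2]{Blens} (see also \cite{Saito}), the curves $m_1$ and $m_2$
cross coherently. They cut $T$ into $r$ parallelograms, and the relative
position of the marked points is determined by the class of $K^*$ in $H_1(L)$.
In fact, $[K^*]=\pm s[f_1]\pm t[f_2]$ for some choice of signs whenever an arc
has algebraic intersections $s$ and $t$ with $m_1$ and $m_2$. Conversely, such
an equation provides an arc that crosses them exactly $|s|$ and $|t|$ times.

Write $[K^*]=k[f_1]$. Since $K^*$ has an integral $S^3$ surgery, the linking form
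gives $[f_2]=\pm k^2[f_1]$. Thus $r$ and $k$ determine the move up to
homeomorphism. By Greene's theorem \cite[Theorem 1.2 and Section 1.2]{Greene},
after perhaps exchanging $f_1$ and $f_2$, the pair $(r,k)$ is one of the
following.
\begin{enumerate}
\item[(i)] It belongs to one of Berge's types I--VI.
\item[(ii)] $k^2\pm k\pm1\equiv0\pmod r$.
\item[(iii)] $r=(2k^2+k+1)/11$ with $k\equiv2$ or $3\pmod{11}$.
\end{enumerate}

In case (i), $K$ is a 0- or 1-bridge braid in an unknotted solid torus
\cite{Blens,Gabai}, so it is a $(1,1)$-knot.

In case (ii), $[K^*]=\pm[f_1]\pm[f_2]$, so an arc $\delta$ meets each $m_i$ once.
Both $N_i$ are products over the once-punctured torus formed by $N(\delta)$ and
an annulus whose core is $K$. For both tunnels, $H$ is a regular neighborhood
of this surface. So the tunnels are the same.

For case (iii), it suffices to realize each $(r,k)$ by a knot move between an
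inner and an outer tunnel. Let $u$ be the trefoil with $b=11/2$, and take
$(p,q)=(3,2)$ or $(2,3)$. We may choose coordinates with $m_1=(-1,p)$ and
$m_2=(q+1,q)$. There is an arc $\delta$ such that $\delta\cup o_1$ and
$\delta\cup o_2$ are curves of classes $(0,1)$ and $(1,1)$. It meets each $m_i$
once, so both $N_i$ are products over $F=T-N(\delta)$. Let $e_1,e_2\subset F$ be
the curves of classes $m_1$ and $(0,1)$, and let $K\subset F$ have class
$e_2+je_1$.

Since $K$ meets $m_1$ once, it misses a shadow $\omega$ and equals
$K(u,b,\omega)$. It is primitive in both $N_1\cup V$ and $N_2$. Pushing it into
the first gives the outer tunnel. Pushing it into the second gives the inner
tunnel, because $N_1$ and $N_2$ are both regular neighborhoods of $F$.

Write $e_i^+$ for $e_i$ pushed into $N_1$. Then $e_1^+$ is parallel to $b$ and
$e_2^+$ to $f_1$. With suitable orientations,
\[e_1^+=2u\ \text{ in }H_1(N_1\cup V),\qquad \Lk(u,e_1)=11,\qquad \Lk(u,e_2)=q.\]
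Hence $\Lk(e_2^+,e_1)=2q\pm1$. The linking pairing between the bases
$\{u,e_2^+\}$ and $\{e_1,e_2\}$ is unimodular, so
\[11\Lk(e_2^+,e_2)-q(2q\pm1)=\pm1.\]
For $q=2$ and $q=3$ this forces $\Lk(e_2^+,e_1)=2q+1$ and $\Lk(e_2^+,e_2)=q-1$.
Put $k=11j+q$. The framing of $K$ is then
\[22j^2+(4q+1)j+q-1=(2k^2+k+1)/11.\]
One core of the lens space is $u$, and $[u]=\pm\Lk(u,K)[K^*]=\pm k[K^*]$. So
$[K^*]$ is $\pm k$ times the other core, as required.
\end{proof}

\begin{proposition}\label{prop:twostep}
In a two-step move with $V$ a solid torus, the core of $V$ is unknotted. If $K$
has no $(1,1)$-position, then distinct tunnels are never related by a two-step
move.
\end{proposition}

\begin{proof}
Let $V$ be a solid torus. Then $c$ and $c'$ each meet the tunnel disk of the
compression body $N_1$ once, so $N_1$ is a book whose third curve is a slope
$s$ on $K$. Its distance from the meridian is the order of the first homology
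of the filled $N_1$ modulo $c$ and $c'$. This is $|m_1\cdot c'|=|m_1\cdot m_2|$,
which by \eqref{eq:intervals} is at least 11 if the core of $V$ is knotted. A
page of the book and an annulus in $V$ form a once-punctured torus or Klein
bottle of slope $s$. So surgery along $s$ is not hyperbolic. But exceptional
slopes have distance at most 8 \cite{LM}. Therefore the core is unknotted, and
$K$ is a $(1,1)$-knot by \eqref{eq:oneone}.

Now let $V$ be a collar, and suppose that $K$ has no $(1,1)$-position. The
curves $c'$ and $m_2$ separate the marked points, so their algebraic
intersections with any arc differ by 1. Let $\eta$ be a witness for $m_1$ and
$c'$. If $\eta$ misses $m_1$, then $[K^*]=t[f_2]$ with $|t|\leq2$. By the
description in the last proof, $K^*$ is then a closed braid on at most two
strands, and $X$ is Seifert-fibered. So $\eta$ misses $c'$, and
$[K^*]=\pm[f_1]\pm[f_2]$. As in case (ii) above, the first move does not change
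the tunnel. By symmetry neither does the second.
\end{proof}

\section{Two nonintegral slopes}
\label{sec:waves}

Let $S^3=H'\cup W'$ be a genus-2 splitting, let $R$ bound a nonseparating disk
in $W'$, and let $J$ be the core of $W'$ cut along this disk. Let $x,z$ be a
complete meridian system for $H'$. We use the same letters for the dual
generators. Cutting along $x$ and $z$ turns $R$ into a graph with vertices
$x^\pm$ and $z^\pm$. We realize all curves as geodesics. The hyperelliptic
involution $\iota$ then preserves each curve, and exchanges the two sides of a
nonseparating one. The next lemma is a form of a result of Berge
\cite{Bwaves}.

\begin{lemma}\label{lem:wave}
Suppose that the graph of $R$ contains a $4$-cycle. Then there is an arc $w$,
with both ends on the same side of $R$ and interior missing $R\cup x\cup z$,
that represents the meridian of $J$ on $\partial H'[R]$. Any subarc of $x$ or
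$z$ between consecutive points of $R$ of opposite signs also represents the
meridian.
\end{lemma}

\begin{proof}
Complete $R$ to a meridian system $\{R,M\}$ of $W'$, with $M$ meeting $x\cup z$
minimally. By \cite{HOT}, every nonstandard genus-2 diagram of $S^3$ has a wave.
This is an essential arc with both ends on the same side of one curve, whose
interior misses all four curves. The 4-cycle rules out waves based at $x$ or
$z$. Surgery along a wave based at $M$ or $R$ cannot yield a separating curve
that misses $R\cup x\cup z$, since $R$ has edges joining $x^\pm$ to $z^\pm$. It
follows that a wave based at $M$ would contradict minimality, and that a wave
$w$ based at $R$ is parallel to $M$ on $\partial H'[R]$.

A subarc as in the last assertion is an essential loop at one side of $R$ in
the twice-punctured torus $\partial H'-R$. It misses whichever of $w$ and
$\iota(w)$ is based at the other side, so it has the same slope.
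\end{proof}

Now suppose that $S^3=N\cup V\cup N'\cup V'$ as in a double move. Here $N$ and
$N'$ are handlebodies, $V$ and $V'$ are solid tori attached along curves $a$ and
$b$, and each curve winds at least twice. Let $p$ be the winding number of $a$.
Put $H'=N\cup V$, and let $R$ be the nonseparating meridian of $N'$ missing $b$.
Then $J$ is the core of $V'$. By Lemma~\ref{lem:pairs}, $R$ crosses $a$
coherently. An arc that represents the meridian of $J$ has algebraic
intersection at least 2 with $b$, in absolute value.

Suppose that $N$ is a book whose third curve $c$ has order $q\geq2$. A disk
meeting $b$ twice divides $\partial H'$ into once-punctured tori $F_x\supset a$
and $F_z\supset c$, with meridians $x$ and $z$. We have $a=x^p$, $c=z^q$ and
$b=x^pz^q$. If $q=2$, then $N$ is a twisted $I$-bundle over a twice-punctured
projective plane. The other one-sided curve $z'=x^pz$ of the base then gives a
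\textit{second book structure}, with the same $a$ and $b$.

\begin{lemma}\label{lem:nonintegral}
\begin{enumerate}
\item[(a)] Suppose that $N$ is a book with $q\geq2$. For one of its book
structures, $R$ misses a curve $e$ in $F_x$ or $F_z$ that meets $b$ once.
\item[(b)] If $N$ is a book with $q\geq2$, or if no meridian disk of $N$ meets
$a$ and $b$ once each, then $J$ is not hyperbolic.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose the book structure for which $R$ has the fewest arcs in $F_x$. There
are some, since $H_1(H'[R])\cong\Z$ shows that $R$ is neither $a$ nor $c$. The arc
$b\cap F_x$ has the slope of $a$, and the arcs of $R\cap F_x$ have equal or
neighboring slopes. In particular they all cross $x$. The same holds in $F_z$.

If the arcs in $F_x$ or in $F_z$ all have one slope, different from that of the
arc of $b$, then the curve of that slope is $e$. Assume otherwise. Then in each
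of $F_x$ and $F_z$, either $R$ contains an arc parallel to $b$, or two arcs of
$R$ cut the surface into a square in which $b$ is a diagonal. In both cases:
\begin{equation}\label{eq:between}
\text{at most one point of $b$ lies between consecutive points of $R$ on $x$ or
$z$.}
\end{equation}

Suppose that $R$ crosses $x$ or $z$ in both directions. Then its word has two
successive syllables of equal signs and two of opposite signs. The
corresponding edges and their images under $\iota$ form a 4-cycle. Now
\eqref{eq:between} contradicts the last assertion of Lemma~\ref{lem:wave}. So we
may take $R$ to be a positive word.

We claim that $R$ has edges $x^+x^-$ and $z^+z^-$. If it has no edge $x^+x^-$,
then its arcs in $F_x$ have two slopes, each of exponent 1, whose sum is the
slope of $a$. These cross $a$ in opposite directions, which is impossible.

If it has no edge $z^+z^-$, then in the same way $q=2$, and each end of
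$b\cap F_z$ is flanked by two strands of $R$ running in the same direction.
Follow these strands into $F_x$. If neither continued parallel to $b$, they
would cross $a$ in opposite directions. So $b$ is positive and $R$ has a
syllable $x^p$. But then
\[R=\prod x^{s_i}z=\prod x^{s_i-p}z'\]
has fewer syllables in the second book structure. This proves the claim.

The graph of $R$ is therefore a 4-cycle with multiple edges. Its faces are
rectangles and two octagons, and the arc $w$ of Lemma~\ref{lem:wave} joins
opposite $R$-sides of an octagon. By \eqref{eq:between}, each of the four other
sides of the octagon contains at most one point of $b$. If $b$ can be oriented
as a positive word, its arcs run parallel to the $R$-sides and in the same
direction. Then $w$ crosses at most two of them, and if two, with opposite
signs. If $b$ cannot be so oriented, each octagon contains a diagonal arc of
$b$, and no other arc. Either way $|w\cdot b|\leq1$, a contradiction.

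(b) In a hyperbolic knot group, no slope is a proper power. So it suffices to
find a nonseparating curve of $\partial H'-R$ that is a proper power in $H'$.
In the situation of (a), say $e\subset F_x$, so that $e=x^s$ with $s\geq1$. If
$s\geq2$ take $e$. If $s=1$, twisting $b$ along $e$ gives the curve $z^q$.

Otherwise, Lemma~\ref{lem:pairs} gives $N=F\times I$, with $a$ in the end $F_0$
and $b$ in the end $F_1$, and no arc of $F$ meets $a$ and $b$ once each. If $R$
misses $F_1$, take the copy of $a$ in $F_1$. Suppose instead that $R$ meets
$F_1$. It does so in arcs with the slope of $b$.

Let $\alpha$ be the arc of $F$ missing $a$, and let $s=|\alpha\cap b|$. Choose an
arc $\kappa$ meeting $a$ once, with $t=|\kappa\cap b|\leq s/2$. By hypothesis
$t\geq2$. Let $z$ bound $\alpha\times I$, and let $x$ bound the union of a
meridian disk of $V$ with $p$ copies of $\kappa\times I$. An arc of $R\cap F_1$
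crosses $\kappa$ at least once, and since $s-1>t$ it crosses $\alpha$ twice in
succession. So $R$ has edges $x^+x^-$ and $z^+z^-$. With a mixed edge and its
image under $\iota$, these form a 4-cycle.

Let $w$ be the arc of Lemma~\ref{lem:wave}, and let $E$ be the annulus of $F_1-R$
that contains $b$. Each boundary circle of $E$ consists of an arc of $R$ and an
arc of $\partial F_1$. Since $\iota$ exchanges the two circles, they face
opposite sides of $R$. No arc of $w$ spans $E$ from $\partial F_1$ to
$\partial F_1$, because an arc that misses $\alpha$ cannot meet $b$ just once. So
only the two ends of $w$ can span $E$. They end on the same circle, so if both
span, they do so in opposite directions. Again $|w\cdot b|\leq1$, a
contradiction.
\end{proof}

\section{Two lattice lemmas}
\label{sec:lattice}

Consider a bridge decomposition of a nontrivial torus knot, with $n\geq2$. In
$\Pi$, the shadows $o_i\in m_i$ are the ends of a segment $\ell$. Call a vertex
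\textit{near} if it lies on the far side of one of the two strips bordering
$\ell$. A near vertex is joined by segments to $o_1$ and $o_2$, and lies on
neither leaf $m_i$.

\begin{lemma}\label{lem:geodesic}
For $i=1,2$, let $\eta_i$ be a vertex on or adjacent to $m_i$, and let $\gamma$
be the geodesic from $\eta_1$ to $\eta_2$. If $\eta_j\neq o_j$, then $\gamma$
contains $o_j$ or a near vertex.
\end{lemma}

\begin{proof}
The geodesic $\gamma_i$ from $o_i$ to $\eta_i$ follows $m_i$ and then perhaps
crosses one strip. So its first segment $g_i$, if there is one, has slope in
$I_i$. If that slope is an integer, then $\gamma_i=g_i$.

Say $j=2$, and suppose first that $g_2$ makes an angle less than $\pi$ with
$\ell$. Take coordinates with $o_1=(0,0)$, $o_2=(1,0)$ and $I_2=[-1,0]$, and with
$g_2$ pointing upward. By \eqref{eq:intervals}, $I_1$ misses the open interval
$(-2,1)$. Assume that $\gamma$ contains neither $o_2$ nor a near vertex.

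Then $g_2$ has slope in $(-1,0)$, and crosses the segment $E$ from $(0,1)$ to
$(1,1)$. The vertex $\eta_1$ is not beyond $E$. For otherwise $g_1$ would have
slope in $[0,1]$, making $\eta_1$ the near vertex $(1,1)$. So $\gamma$ crosses
the interior of $E$. Now $g_2$ crosses the strips $0\leq x\leq1$ and
$1\leq x+y\leq2$ that contain $E$. Hence $x$ decreases and $x+y$ increases as
$\gamma$ crosses $E$ toward $\eta_2$. That is, $\gamma$ has slope in $(-1,0)$
there.

Followed backward, $\gamma$ crosses $y=0$ with $0<x<2$ and $x\neq1$. If $x>1$,
then $\gamma_1$ would begin with $\ell$, which it does not. So $\gamma$ crosses
$\ell$, and goes on to cross $y=-1$ with $0<x<2$, at a point that is not a
vertex. Then $g_1$ has slope in $[-2,0]$. This makes $\eta_1$ the near vertex
$(2,-1)$, a contradiction.

Now let the angle at $o_2$ be at least $\pi$. If $\eta_1=o_1$, or if the angle at
$o_1$ is also at least $\pi$, then $\gamma$ contains $o_2$. Otherwise, by the
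first case, $\gamma$ contains a near vertex or $o_1$. From $o_1$ it continues
along $\ell$ to~$o_2$.
\end{proof}

The second lemma will be used when $u$ is trivial. Take three lattice lines in
the plane, no two parallel. Let $h_1,h_2,h_3$ be the affine functions that
vanish on them and map $\Z^2$ onto $\Z$. Choose their signs so that
\[\alpha_1h_1+\alpha_2h_2+\alpha_3h_3=D\geq0,\]
where $\alpha_i>0$ is the determinant of the other two directions. Call a
lattice point with $|h_i|+|h_j|\leq1$ a \textit{witness} for the corner
$h_i=h_j=0$, and call its remaining coordinate its \textit{height}.

\begin{lemma}\label{lem:triangle}
Suppose that the triangle where all $h_i\geq0$ has no interior lattice point,
that every corner has a witness, and that no witness has height $0$ or $\pm1$.
Then all witnesses have height at least $2$. One can choose a witness for each
corner so that their convex hull contains exactly one lattice point of each
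line.
\end{lemma}

\begin{proof}
Let $\alpha_3$ be largest. A witness for the corner $h_1=h_2=0$ has
$\alpha_3h_3\geq D-\alpha_3$. So $h_3\geq-1$, hence $h_3\geq2$, and therefore
$D\geq\alpha_3$. The other witnesses then have height at least 0, hence at
least~2.

Choose witnesses $\eta_1,\eta_2,\eta_3$, with $h_i(\eta_i)\geq2$, whose hull
$\Delta$ has the fewest lattice points. They are the three vertices of $\Delta$,
and all $h_i\geq-1$ on $\Delta$. Suppose that $\Delta$ contains two lattice
points of one line, say $h_3=0$ after renumbering. Put $h=h_3(\eta_3)$. The
triangle that they span with $\eta_3$ meets $h_3=1$ in an interval of lattice
length at least $1-1/h$, with ends in $\frac1h\Z$. So $\Delta$ contains a lattice
point $\zeta$ with $h_3=1$ that is not one of its vertices.

Since the original triangle has no interior lattice point, we may assume that
$h_1(\zeta)\leq0$. If $h_1(\zeta)=0$, then $\zeta$ can replace $\eta_2$. If
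$h_1(\zeta)=-1$, then $\zeta$ lies on the edge $\eta_2\eta_3$, along which
$h_1=-1$, and $h_3(\eta_2)=0$. So the corner $h_1=h_3=0$ has determinant 1 and is
a lattice point. It lies in $\Delta$, between $\eta_2$ and another lattice point
of $h_3=0$, and it can replace $\eta_2$. Both replacements contradict
minimality.

Thus each line contains at most one lattice point of $\Delta$. Each $\eta_i$ lies
on some line, so each line contains exactly one.
\end{proof}

\section{Double moves}
\label{sec:double}

In this section $K$ has no $(1,1)$-position, and $P$ and $Q$ are distinct
tunnels related by a double move. We show that they are also related by a
torus move. We will use the following observation twice. Suppose that the
handlebody $H$ for one tunnel is obtained from the handlebody for the other by
attaching a solid torus along an annulus with nonzero winding number, keeping
$K$ fixed. Then the tunnels are equal if the winding number is 1, and related
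by a torus move otherwise.

\begin{proposition}\label{prop:doublecollar}
If one of the two pieces is a collar, then $P$ and $Q$ are related by a torus
move.
\end{proposition}

\begin{proof}
Let $v$ be the curve of the collar. Let $V$ be the solid torus, with curve $b$
and core $u$. Let $s$ be the distance of $v$ from the meridian of $K$. If $v$ and
$b$ were homologous up to sign in some $N_i$, then being primitive they would
be conjugate up to inversion. The slope $v$ would be a proper power in
$\pi_1(X)$, so this does not happen.

Suppose that $s\geq2$. Apply Lemma~\ref{lem:nonintegral}(b) with $N=N_2$ and
$J=K$. It shows that $N_2$ is a book whose third curve has order 0 or 1. We have
just excluded order 0. With order 1, $v$ is primitive in $N_2\cup V$, so it is a
nonintegral lens space slope, contrary to \cite{CGLS}.

Suppose that $s=0$. The exterior of $u$ is the union of the solid tori $N_1[v]$
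and $N_2[v]$ along an annulus of nonintegral slope $b$. So this annulus is
longitudinal in one of them, say $N_1[v]$. Then $(N_1\cup V)[v]$ is a solid
torus. Thus the meridian $v$ is primitive in both $N_1\cup V$ and $N_2$, and $K$
is a $(1,1)$-knot.

So $s=1$. We may absorb the neighborhood of $K$ into the $N_i$, obtaining a
bridge decomposition for $u$ with $K=v\subset T$. Choose witnesses $\eta_i$ for
$m_i$ and $v$.

If the two pieces are assigned to the same side, then a disk in each $N_i$
separates $v$ from $b$, and $v$ meets each $m_i$ once. For trivial $u$ this is
excluded by \eqref{eq:oneone}. For nontrivial $u$ it puts the slope of $v$ in
$I_1\cap I_2$, which is empty. So the handlebodies $H$ for $P$ and $Q$ are
regular neighborhoods of $N_1$ and $N_2$. Three configurations are now
impossible.
\begin{enumerate}
\item[(1)] \textit{$v$ meets at most once a shadow whose bridge disk cuts $N_i$
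into an unknotted solid torus.} If it misses the shadow, $K$ is a torus knot.
If it meets it once, \eqref{eq:oneone} applies.
\item[(2)] \textit{An arc $\delta$ misses $v$ and meets each $m_i$ once.} Then both
$N_i$ are products over $T-N(\delta)$, so $P=Q$.
\item[(3)] \textit{Shadows for $N_1$ and $N_2$ lie on the far side of the same
strip bordering $v$.} Then $N_1$ and $N_2$ are books with the same three curves,
so $X$ is a graph manifold.
\end{enumerate}

Suppose that $u$ is nontrivial. Each $\eta_i$ is on or adjacent to $v$. By (3),
every vertex of the geodesic $\gamma$ from $\eta_1$ to $\eta_2$ lies on $v$,
except for ends that are shadows adjacent to $v$. By (1), $\gamma$ contains
neither $o_1$ nor $o_2$. So by Lemma~\ref{lem:geodesic} it contains a near vertex
$\delta$, and $\delta\in v$. Apply Lemma~\ref{lem:level} to $o_i$ and $\delta$. By
(1), $\delta$ meets each $m_i$ once, contrary to~(2).

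Hence $u$ is trivial. By \eqref{eq:oneone}, $v$ misses no shadow, so the points
$v\cap m_i$ of $\Pi$ are not vertices. Since $N_1[m_2]$ is a solid torus, $m_2$ is
primitive in $N_1$, and there is a witness for $m_1$ and $m_2$. These curves are
not parallel, as $b\neq0$. So the leaves $m_1$, $m_2$ and $v$ meet pairwise.
Develop the flat triangle that they bound, possibly a point, into the plane. It
has no interior lattice point, and each corner has a witness.

Suppose that a witness has height 0 or $\pm1$. It lies on one of the three lines,
and no lattice point lies strictly between it and either corner on that line.
So it lifts to a vertex that lies on one leaf and is on or adjacent to the
other two. If it lies on $v$, we have (2). If it lies on both $m_i$, we have (3).
Otherwise it is a shadow for $N_2$, say, that meets $m_1$ and $v$ once each. Then
$u^*$ is isotopic to $f_1$ in the complement of the core $f_2$ of $N_2$ cut along
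the bridge disk. So $u\cup f_2$ is a Hopf link, and we have (1).

Lemma~\ref{lem:triangle} therefore applies. Of the two witnesses for the corners
on $v$, exactly one lies on $v$. After renumbering, we have a shadow $\omega$ for
$N_1$ adjacent to $v$, and an arc $\delta\in v$ adjacent to $m_2$. We claim that
they are joined by a segment. This is clear if $\omega$ is on the same side of
$v$ as the triangle, since then one strip contains both. If $\omega$ is on the
other side, a lattice point of $v$ strictly between $v\cap m_1$ and $\delta$ would
lie in the convex hull of the witnesses. So there is none, and again one strip
contains both.

Thus $\omega$ lies in $F=T-N(\delta)$. Let $z\subset F$ be the curve that misses
$\omega$. It meets $v$ once, and $N_2=F\times I$ is a regular neighborhood of
$v\cup z$. Cutting $N_1$ along the bridge disk of $\omega$ gives a solid torus with
$z$ on its boundary, and $v$ runs once over the remaining 1-handle. So $N_1$ is
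obtained from a regular neighborhood of $v\cup z$ by attaching this solid torus
along $z$. Its winding number is nonzero, since $z=m_1$ would make $v$ meet $m_1$
once and miss a shadow. The observation above completes the proof.
\end{proof}

\begin{proposition}\label{prop:doubletori}
If both pieces are solid tori, then $P$ and $Q$ are related by a torus move.
\end{proposition}

\begin{proof}
Let $V_j$ have curve $c_j$ and core $u_j$, and let $\partial X\subset N_1$. Both
$u_j$ are knotted, by \eqref{eq:oneone}. In particular, $V_1$ and $V_2$ are not
joined by an annulus that winds at least twice around each. For then the union
would be a torus knot exterior, with unknotted exceptional fibers $u_j$.

The curves $c_1$ and $c_2$ each meet the tunnel disk of $N_1$ once. So $N_1$ is a
book whose third curve $c$ is a slope on $K$. Filling in $K$ gives a book $N$ in
which $c$ has some order $q$. The handlebodies $H$ for $P$ and $Q$ are $N\cup V_1$
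and $N\cup V_2$. If $q=0$, then $c_1$ and $c_2$ cobound an annulus, which we have
excluded.

Suppose that $q=1$. Then $N\cup V_1$ and $N_2$ form a bridge decomposition for
$u_2$, which is therefore a nontrivial torus knot. The curve $v=c_1$ is primitive
in $N_2$, with a witness $\eta_2$. It misses a shadow $\eta_1$ for $N\cup V_1$, whose
bridge disk cuts off a neighborhood of $u_1$, and $|v\cdot m_1|\geq2$. Since $u_1$ is
knotted, $\eta_1\neq o_1$.

The leaves $v$ and $m_1$ meet only in $\eta_1$, so $o_1\notin v$. Also
$o_1\notin m_2$. Every vertex of the geodesic from $\eta_1$ to $\eta_2$ lies on $v$ or
$m_2$, so by Lemma~\ref{lem:geodesic} some near vertex $\delta$ lies on $v$. Then
$o_1$, $\delta$ and $\eta_1$ span a lattice triangle with no lattice point in its
interior or inside the side $o_1\delta$. The primitive vectors along its other two
sides therefore span a triangle with no further lattice point. This gives
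$|v\cdot m_1|=1$, a contradiction.

So $q\geq2$. Apply Lemma~\ref{lem:nonintegral}(a) with $a=c_1$, $b=c_2$ and $N'=N_2$.
Let $c'$ be the third curve of the book structure that it selects. Cutting $N_2$
along $R$ gives a solid torus with longitude $c_2$. So some twist of $e$ along $c_2$
bounds a disk in $N_2$. This disk meets $c_2$ once, meets one of $c_1$ and $c'$ once,
and misses the other. Thus $N_2$ is a book with curves $c_1$, $c_2$, $c'$, in which
the primitive curves $c_1$ and $c_2$ have order~1.

If $c'=c$, then $X$ is a graph manifold. So $q=2$ and $c'$ belongs to the second book
structure. Then $N$ is an $I$-bundle over a twice-punctured projective plane $B$, and
$K$ is a one-sided curve of $B$. The disk of $N$ that meets $c_1$ and $c_2$ once each
and misses $c'$ lies over an arc $t\subset B$ that crosses $K$ once. Together with the
corresponding disk of $N_2$, it forms an annulus $E$ from $V_1$ to $V_2$ that meets $K$
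once.

Let $t_j$ be the part of $t$ from $K$ to $V_j$. Since $B$ collapses to
$K\cup t_j\cup c_j$, the handlebody $N\cup V_j$ is a regular neighborhood of
$K\cup t_j\cup V_j$. The curve $E\cap V_j$ meets $c_j$ once, so it is not a meridian of
$V_j$. By the first paragraph it is a longitude for one value of $j$, say $j=1$. Then
$N\cup V_1$ is a regular neighborhood of $K\cup E$, and hence of
$K\cup t_2\cup(E\cap V_2)$. So $N\cup V_2$ is obtained from it by attaching $V_2$ along
an annulus, and the observation applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The knot $K$ is hyperbolic and not 2-bridge. By Propositions~\ref{prop:moves},
\ref{prop:twostep}, \ref{prop:doublecollar} and~\ref{prop:doubletori}, any two distinct
tunnels are related by a single move. By Proposition~\ref{prop:single}, one is inner
and the other is outer. Proposition~\ref{prop:types} says that no tunnel is both, so
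there cannot be three. It also shows that the inner and outer tunnels of
$K=K(u,b,\omega)$ are inequivalent. They have depth at most 2, and $K$ has no tunnel of
depth 1.
\end{proof}

\section{Knots with exactly two tunnels}
\label{sec:examples}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Fix $u$, $b$ and the bridge decomposition. The outer Heegaard surface is
$P=\partial N_2$. Let $\Sigma$ be the four-punctured sphere $P-(b\cup m_1)$. Every
essential curve of $P$ other than $b$ and $m_1$ has a subsurface projection to the Farey
graph of $\Sigma$. Curves that meet at most twice have projections a bounded distance
apart. All bounds below are independent of $\omega$.

Every meridian of $N_2$ meets $m_1$, since $N_2[m_1]$ is the exterior of $u$. By
\cite[Theorem 12.1]{MaSc}, these meridians project to a bounded set $\mathcal B$, unless
$\Sigma$ is a horizontal boundary component of an $I$-bundle in $N_2$ whose horizontal
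boundary lies in $P$. By Euler characteristic, such a bundle would be twisted, over a
twice-punctured projective plane. Its vertical annuli cannot join $b$ to $m_1$, as only
$b$ is primitive. So attaching 2-handles along $b$ and $m_1$ would produce a projective
plane in the lens space $L$. This is impossible, since $|H_1(L)|\geq11$.

As $\omega$ varies, the curves $\partial N(\omega)\subset\Sigma$ form an unbounded set.
Choose $\omega$ with $\partial N(\omega)$ far from $\mathcal B$, and put
$K=K(u,b,\omega)$. Then the number $k$ of Section~\ref{sec:plane} is large, so the inner
and outer tunnels both have depth 2. Every meridian of $C$ misses $\tau$, and so projects
near $\partial N(\omega)$. Consequently:
\begin{equation}\label{eq:onlyb}
\text{$b$ is the only curve that misses meridians of both $C$ and $N_2$.}
\end{equation}

All tunnels of satellite and 2-bridge knots have depth 1 \cite{MS,Kobayashi}; see also
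\cite{GH}. A torus knot tunnel of greater depth is the middle tunnel \cite{BRZ}. Its
surface contains a fiber, which misses $\tau$ and is a proper power in $W$. Since $b$ is
primitive in $W=N_2$, \eqref{eq:onlyb} excludes this. So $K$ is hyperbolic and not
2-bridge, and Proposition~\ref{prop:moves} applies to $P$ and any other tunnel $Q$.

The curve of a single move misses meridians on both sides, so it is $b$. The solid torus
that $b$ determines in $C$ is $V$, so the move leads to the inner tunnel. A two-step move
would begin with this move, which Proposition~\ref{prop:twostep} forbids. In a double
move with both pieces on the same side, both curves would miss meridians on both sides,
contrary to \eqref{eq:onlyb}.

Consider a double move with the pieces on opposite sides. One of its curves, $c_2$, is a
proper power in $N_2$. So it is neither $b$ nor $m_1$, and it projects near $\mathcal B$.
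If both pieces are solid tori, then $C$ is a book, and one of its meridians meets $c_2$
twice. If the other curve $c_1$ belongs to a collar, Lemma~\ref{lem:pairs} gives a witness
for $\partial\tau$ and $c_2$ in $P-c_1$. Closing it up across $c_1$, with suitable twisting,
gives a curve other than $b$ and $m_1$ that meets $\partial\tau$ and $c_2$ at most once
each. In both cases $c_2$ projects near $\partial N(\omega)$, a contradiction.

So the inner and outer tunnels are the only tunnels of $K$, and neither comes from a
$(1,1)$-position. For the outer tunnel, $\sigma$ is determined by $\tau$, and the distance
in its link from $\tau$ to the primitive disks is $kn$ or $kn-1$. Since $k$ is unbounded,
we obtain infinitely many knots.
\end{proof}

\end{document}
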